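\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{define}{Definition}
\newtheorem{prop}[define]{Proposition}
\newtheorem{theo}[define]{Theorem}
\newtheorem{cor}[define]{Corollary}
\newtheorem{lem}[define]{Lemma}
\newtheorem{prob}[define]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ch}{\mathrm{ch}}

\title{\bf Exact reconstruction of generic dynamic networks with loops from their output spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Materassi and Salapaka showed that the non-causal Wiener filters of a linear dynamic network recover its topology up to spurious links between nodes with a common child. We show that, in their model, the output spectrum generically determines the topology itself. The only structural hypothesis is that every directed loop contains a link which is not a pure gain or shift, and this hypothesis cannot be removed. Links may be non-causal or non-minimum-phase, their orders are unknown, and algebraic loops are allowed. The noise spectra are arbitrary and unknown, and may be white. Under the same hypothesis we give a necessary and sufficient condition for the spectrum to determine all orientations, transfer functions and noise spectra. It always holds when no link is a pure gain or shift. For white noise, and for almost every coloured noise, the true topology is that of the model with the fewest parameters, and this rule tolerates small errors in the spectrum.
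\end{abstract}

\section{Introduction}

In many networks the node signals can be recorded but not excited, so the interconnection has to be inferred from second order statistics. Materassi and Salapaka \cite{MS} studied this problem for networks of rational, possibly non-causal, filters driven by uncorrelated noises. Their main theorem states that the Wiener filter estimating one node from the others uses only its \emph{kins}: its parents, its children and the other parents of its children. Barring cancellations, this gives the exact topology of \emph{self-kin} networks, where any two nodes with a common child are adjacent. For other networks it gives spurious links, and it does not orient the links.

Exact reconstruction has since been obtained under several additional assumptions. For strictly causal links, Granger causality \cite{Gra} suffices, as already noted in \cite{MS}. Hayden, Yuan and Gon\c{c}alves \cite{HYG} prove identifiability of minimum-phase state-space networks. Shahrampour and Preciado \cite{SP} assume identical noise spectra, and Talukdar et al.\ \cite{Tal} use properties specific to a class of physical networks. Weerts, Van den Hof and Dankers \cite{WVD} handle algebraic loops by means of external excitation.

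The closest results are those of Dimovska and Materassi and of Reiter et al. For causal networks without algebraic loops, the method of \cite{DM1} returns no false links, and \cite{DM2} adds a certificate of exactness for triangle-free networks. It is also shown in \cite{DM2} that no method can be correct for all parameter values. Reiter et al.\ \cite{Rei} prove that the spectrum of a generic structural autoregression with an acyclic process graph determines the Markov equivalence class of that graph. The use of lag exclusions to orient instantaneous links is studied in \cite{Rea}.

We return to the model of \cite{MS}. Call a link \emph{pure} if its transfer function is $cz^\tau$, and \emph{dispersive} otherwise. Theorem~\ref{main} shows that, for every noise and almost all link coefficients, the spectrum determines the topology as soon as each loop contains a dispersive link. It also says exactly when such a network is determined completely. We assume no causality, phase condition, sparsity or knowledge of the orders. The result is generic, so it does not replace those of the results above that hold for every parameter value.

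Some ingredients are borrowed. Comparing the tangent spaces of two generic realizations is an idea from rigidity theory \cite{Con}. Counting links through the Jacobian at the empty network is due, for static models, to Am\'endola et al.\ \cite{Ame}. The two ambiguities that we meet are dynamic versions of cycle reversal \cite{Lac,Gha} and covered edge reversal \cite{Chi}. Our task is to show that dispersive links create no ambiguity of their own.

Section~\ref{sec:ex} presents the obstructions through examples. Sections~\ref{sec:def} and~\ref{sec:prob} contain the definitions and the main theorem, which is proved in Sections~\ref{sec:var}--\ref{sec:ori}. Reconstruction rules and their robustness are treated in Sections~\ref{sec:alg} and~\ref{sec:rob}.

\medskip\noindent{\bf Notation:}\\
$F^*(z):=F(1/z)^T$ for a matrix over $\C(z)$; coefficients are not conjugated;\\
$\C^\times$: the non-zero complex numbers; $b_j$: the $j$-th canonical column vector;\\
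$F[S]$: the principal submatrix on $S$; $\ch(m)$: the children of node $m$.

\medskip
A network on $n$ nodes is written $x=H(z)x+e$, with a link $j\to k$ when $H_{kj}\ne0$. The spectrum of $e$ is $\Psi=\mathrm{diag}(\psi_k)$ and that of $x$ is $\Phi$. Put $A:=I-H$, with rows $a_k$, and $D:=\Psi^{-1}=\mathrm{diag}(d_k)$. Then
\begin{equation}\label{K}
K:=\Phi^{-1}=A^*DA=\sum_k d_k\,a_k^*a_k .
\end{equation}
The Wiener filter of node $j$ has entries $-K_{ji}/K_{jj}$ and error spectrum $1/K_{jj}$. Knowing $\Phi$ is therefore the same as knowing the Wiener filters and their error spectra.

\section{Illustrative examples}\label{sec:ex}

\subsection{Special parameters must be excluded}
For any order of the nodes, the triangular factorization of $K$ over $\mathbb R(z)$ gives an acyclic network with spectrum $\Phi$. Every spectrum thus has many realizations. Typically their links and noises share poles and satisfy other exact relations.

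\subsection{A loop of pure links}\label{ex:loop}
Consider the loop $1\to2\to3\to1$ together with the link $4\to1$. Solving each equation of the loop for the preceding node gives
\[
x_1=\frac{x_2-e_2}{H_{21}},\qquad x_2=\frac{x_3-e_3}{H_{32}},\qquad x_3=\frac{x_1-H_{14}x_4-e_1}{H_{13}} .
\]
This network has the same outputs, but node $4$ is now attached to node $3$. If the three links of the loop are pure, the new parameters are a birational function of the old ones, and the noise spectra are only multiplied by constants. Neither network is more special than the other, so the topology cannot be recovered.

Now take $H_{21}=\alpha+\beta z^{-1}$ and let the other links be static gains. The loop is algebraic, and the kin graph contains the spurious link $\{3,4\}$. In the reversed network, the pole of $1/H_{21}$ is also a pole of a noise spectrum, which is an exact coincidence. Theorem~\ref{main} will show that the original network is completely determined.

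\subsection{A link that can be reversed}\label{ex:rev}
Let $H_{mi}=cz^\tau$, and suppose that $\kappa=d_i/d_m$ is constant. Define
\begin{equation}\label{rot}
a_m'=a_m+cz^\tau a_i,\quad a_i'=\frac{\kappa a_i-cz^{-\tau}a_m}{\kappa+c^2},\quad
d_m'=\frac{\kappa\, d_m}{\kappa+c^2},\quad d_i'=(\kappa+c^2)d_m .
\end{equation}
Expanding shows that (\ref{K}) is unchanged. The new rows have unit diagonal entries, and $i\to m$ has been replaced by $m\to i$. The other links entering $i$ and $m$ are mixed, which raises their number or their orders unless they match.

\section{Preliminary definitions}\label{sec:def}

\begin{define}
A Linear Dynamic Graph (LDG) is a pair $\G=(H,\Psi)$ of real-rational matrices such that
\begin{itemize}
\item $H_{kj}H_{jk}=0$ for all $j,k$, including $j=k$;
\item $H$ and $(I-H)^{-1}$ have no poles on the unit circle;
\item $\Psi$ is diagonal, and finite and positive on the unit circle.
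\end{itemize}
Its topology is the undirected graph underlying its set $E$ of links.
\end{define}
These are the well-posed, topologically detectable LDGs of \cite{MS}.

\begin{define}
Write a link as $z^\tau f(z)/g(z)$, with $f,g$ coprime polynomials, $f(0)\neq0$ and $g(0)=1$. Its type is $(\tau,\deg f,\deg g)$. Its parameters are the $\nu=1+\deg f+\deg g$ coefficients of $f$ and $g$ other than $g(0)$. The link is pure if $\nu=1$ and dispersive if $\nu\geq2$. The set of dispersive links is $E_d$.
\end{define}

\begin{define}
The noise points of $\G$ are the zeros and poles of the $\psi_k$ in $\C^\times$. They form a set $Z(\G)$, closed under $q\mapsto1/q$. Since $d_k=d_k^*$, we can write $d_k=\sigma_k\prod_w(z+z^{-1}-w)^{m_{kw}}$, where $w=q+1/q$ with $q\in Z(\G)$ and the $m_{kw}$ are integers. The constants $\sigma_k$ are the noise levels.
\end{define}

\begin{define}
An LDG is generic if its link parameters are algebraically independent over the field generated by its noise points and levels.
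\end{define}
For every graph, every choice of types and \emph{every} $\Psi$, the non-generic link parameters lie in a countable union of hypersurfaces. They therefore have Lebesgue measure zero.

\begin{define}
A link $i\to m$ is reversible if it is pure, $\psi_i/\psi_m$ is constant, and the following holds. The parents of $m$ other than $i$ are exactly the parents of $i$, and for each such parent $j$, both $H_{mj}$ and $H_{mi}H_{ij}$ are Laurent polynomials, with the same lowest and the same highest power of $z$.
\end{define}

\subsection*{Consequences of genericity}
A generic LDG has the following properties, and they persist when links are deleted.
\begin{itemize}
\item[(G1)] The zeros and poles of the links in $\C^\times$ are simple and distinct. No product of two of them, equal or not, is $1$.
\item[(G2)] Let $q\in\C^\times$ be algebraic over the noise points and levels. Every principal minor of $A$, and every entry of $A$ or $A^{-1}$ that is not identically zero, is finite and non-zero at $q$.
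\end{itemize}
Each assertion says that some non-zero polynomial in the link parameters does not vanish. To see that the polynomial is non-zero in (G2), set all numerators to zero, or all except those along one directed path.

Call a generic LDG \emph{normalized} if its link parameters and levels are jointly algebraically independent over $\Q(Z(\G))$. Rescaling $x_k\mapsto t_kx_k$ multiplies $H_{kj}$ by $t_k/t_j$ and $\sigma_k$ by $t_k^{-2}$. Given two generic LDGs, choose real $t_k$ algebraically independent over all their data. Both rescaled LDGs are then normalized. Rescaling preserves graphs, types, reversibility and equality of spectra, so we may always assume normalization when comparing two LDGs.

\subsection*{Derivations}
We use derivations $\partial$ of the field $\C$, with the following standard facts \cite[Ch.~VIII]{Lang}. A number is algebraic over a subfield if and only if it is killed by every derivation that kills the subfield. A derivation killing a subfield can be prescribed freely on a family that is algebraically independent over it.

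Derivations act on $\C(z)$ through the coefficients, and they commute with $*$. For a link $H_{kj}=z^\tau f/g$, put
\[
V_{kj}:=\{z^\tau h/g^2:\ h\in\C[z],\ \deg h<\nu\}.
\]
This space contains $H_{kj}$ and does not depend on the coefficients of $f$. The map $(\partial f,\partial g)\mapsto\partial H_{kj}$ takes values in $V_{kj}$. It is injective because $f,g$ are coprime and $\partial g(0)=0$, so it is onto by dimension. Put $V_{kk}:=\C$, and $V_{kj}:=0$ at all other positions. Let $\V$ be the space of matrices $U$ with $U_{kj}\in V_{kj}$. Differentiating (\ref{K}) gives
\begin{equation}\label{L}
\partial K=L(U):=A^*DU+U^*DA,\qquad U=\partial A+\tfrac12D^{-1}(\partial D)A .
\end{equation}
If $\partial$ kills $Z(\G)$, then $U\in\V$, and $U$ has zero diagonal exactly when $\partial$ also kills the levels. For a normalized LDG every $U\in\V$ arises in this way. We say that $\partial$ \emph{moves only} certain parameters if it kills the noise points and all other link parameters and levels.

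By (G2) and (\ref{K}), each noise point of a generic LDG is a pole of $K$ or of $\Phi$. Conversely, the poles of $K$ and $\Phi$ in $\C^\times$ are algebraic over the noise points and link parameters. This gives:
\begin{itemize}
\item[(G3)] If two normalized LDGs have the same spectrum, a derivation that moves only levels of one kills the noise points of the other.
\end{itemize}

\section{Problem formulation}\label{sec:prob}

\begin{prob}
Given the output spectrum of an LDG whose graph, link types and noise spectra are unknown, determine its topology and, when possible, the LDG itself.
\end{prob}

\begin{theo}\label{main}
Let $\G$ be a generic LDG in which every directed loop contains a dispersive link.
\begin{itemize}
\item[(a)] Every generic LDG $\G'$ with the same output spectrum has the same topology as $\G$. Its dispersive links occupy the same positions, with the same orientations.
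\item[(b)] If $\G$ has no reversible link, then every such $\G'$ satisfies $H'=H$ and $\Psi'=\Psi$. In particular, this holds when all links of $\G$ are dispersive.
\item[(c)] If $\G$ has a reversible link and is normalized, as it is for almost all levels, then some generic LDG with the same spectrum has this link reversed.
\end{itemize}
\end{theo}
Nothing is assumed about the graph, the types or the noise of $\G'$. Section~\ref{ex:loop} shows that (a) is false without the hypothesis on loops. In what follows, primes denote objects attached to $\G'$.

\section{Variations of the inverse spectrum}\label{sec:var}

Let $X,Y$ be matrices with independent variables at the positions of the links and zeros elsewhere, and let $\Lambda$ be a variable diagonal matrix. Put
\[
\K(X,Y,\Lambda):=(I-Y)^T\Lambda(I-X),\qquad\text{so that}\qquad K(z)=\K\big(H(z),H(1/z),D(z)\big).
\]
Let $J$ be the Jacobian determinant of the $n+2|E|$ entries of $\K$ in positions $(k,k)$, and $(k,j)$, $(j,k)$ for $j\to k$. There are no loops of length two, so $J(0,0,\Lambda)$ is a non-zero monomial. By the chain rule, wherever $H(q)$, $H(1/q)$, $D(q)$ are finite and $J$ is non-zero at this triple,
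\begin{equation}\label{imm}
(\partial K)(q)=0\quad\Longrightarrow\quad(\partial H)(q)=(\partial H)(1/q)=(\partial D)(q)=0 .
\end{equation}

The first lemma shows that the numbers of links of each kind can be recovered.

\begin{lem}\label{count}
Let $\G$ be normalized, put $N:=n+|E|+|E_d|$, and let $q\in\C^\times\setminus Z(\G)$.
\begin{itemize}
\item[(i)] Suppose that $q\ne\pm1$ and that neither $q$ nor $1/q$ is a pole of a link. Then $q$ and the entries of $H(q)$, $H(1/q)$, $D(q)$ generate a field of transcendence degree at least $N$ over $\Q$.
\item[(ii)] If $q$ is rational, then (\ref{imm}) holds.
\item[(iii)] The spectrum determines $|E|$ and $|E_d|$ among normalized LDGs.
\end{itemize}
\end{lem}
\begin{proof}
(i) Consider the $N$ numbers $(\partial H_{kj})(q)$ for all links, $(\partial H_{kj})(1/q)$ for dispersive links, and $(\partial d_k)(q)$. By the form of $V_{kj}$, they can be prescribed arbitrarily. By the chain rule, they vanish whenever $\partial$ kills the field in question.

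(ii) The value of $J$ at $q$ is a rational function of the link parameters that is non-zero when the numerators vanish. It is therefore non-zero for $\G$.

(iii) For rational $q$ we have $(\partial K)(q)=\partial(K(q))$. By (ii), the entries of $K(q)$ thus have the same transcendence degree as those of $H(q)$, $H(1/q)$, $D(q)$. For $q=1$ this degree is $n+|E|$. For $q\neq\pm1$ it is $N$, by (i) and because $H_{kj}(1/q)=q^{-2\tau}H_{kj}(q)$ for a pure link. Choose such a $q$ outside the noise points of both LDGs being compared.
\end{proof}

The next lemma concerns variations that leave the noise fixed.

\begin{lem}\label{rigid}
Let $\G$ be generic and let $U\in\V$ have zero diagonal.
\begin{itemize}
\item[(i)] If $L(U)$ has rank at most one over $\C(z)$, then $U=0$.
\item[(ii)] If $L(U)$ vanishes outside row $j$ and column $j$, then $U$ vanishes outside column $j$.
\end{itemize}
\end{lem}
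\begin{proof}
We first note a specialization principle. Let the numerators of some links vary, with all other data fixed. The space $\V$ does not change. Suppose a system of equations is homogeneous in $U$ and polynomial in these numerators. The numerators for which it has a non-zero solution form a Zariski closed set defined over the fixed data, because projective space is complete. If this set contains the generic numerators, it contains zero.

(i) By this principle we may assume $H=0$. Then $R=L(U)=DU+U^*D$ satisfies $R=R^*$ and has zero diagonal. Its principal $2\times2$ minors are $-R_{kj}R_{kj}^*$, so $R=0$. Since there are no loops of length two, $U=0$.

(ii) Column $j$ of $U$ contributes only to row and column $j$ of $L(U)$. We may thus assume that this column is zero, and must show that $U=0$. Let $S$ be the set of nodes other than $j$, and let $h,u$ be the $j$-th rows of $H,U$ restricted to $S$. The hypothesis reads
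\[
A[S]^*D[S]\,U[S]+U[S]^*D[S]\,A[S]=d_j(h^*u+u^*h).
\]
By the principle we may assume $A[S]=I$, keeping $h$ generic. The diagonal of the left side is then zero.

Hence, for each parent $i$ of $j$, the function $\varphi=u_i/H_{ji}$ satisfies $\varphi^*=-\varphi$. Its poles in $\C^\times$ come in reciprocal pairs and lie among the zeros and poles of $H_{ji}$. By (G1) there are none. It is also finite at $0$ and $\infty$, by the form of $V_{ji}$. So $\varphi$ is constant, and therefore zero. Thus $u=0$, and $U[S]=0$ follows as in (i).
\end{proof}

A pole of $\Phi$ may come from a noise spectrum or from a feedback loop. The following lemma shows that the two cannot be confused.

\begin{lem}\label{noise}
Let $\G,\G'$ be normalized, with the same spectrum. If every loop of $\G$ contains a dispersive link, then $Z(\G')\subseteq Z(\G)$.
\end{lem}
\begin{proof}
Let $\partial_l$ move only the level $\sigma_l'$, with $\partial_l\sigma'_l=\sigma'_l$. By (G3),
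\[
R_l:=d_l'\,a_l'^*a_l'=\partial_lK=L(U_l)\qquad\text{with }U_l\in\V .
\]
Suppose that $q\in Z(\G')\setminus Z(\G)$. We may exchange $q$ and $1/q$ at will.

\emph{Step 1: $q$ is a zero of $\det A$.}
Suppose that $q$ is a pole of a link $H_{kj}$. By (G1), $K_{kj}$ has a pole at $q$, and each $L(U_l)$ has poles at $q$ only in column $j$. As $K=\sum_lR_l$, some $R_l$ has a pole at $q$ in position $(k,j)$. By (G2) for $\G'$, it also has one in position $(j,k)$, which is impossible. So neither $q$ nor $1/q$ is a pole of a link of $\G$.

All $R_l$ are then finite at $q$, and so are all $d'_l=(R_l)_{ll}$. Since $q\in Z(\G')$, some $d'_l$ vanishes at $q$. Hence $R_l(q)=0$ for this $l$, and $\det K(q)=0$. After possibly exchanging $q$ and $1/q$, we have $\det A[S](q)=0$ for a strongly connected component $S$ of $\G$.

\emph{Step 2: $S\not\subseteq\ch(m)$ for every node $m$.}
Suppose that $S\subseteq\ch(m)$. Let $B$ be the set of nodes outside $S$ with a directed path to $S$. It contains $m$ and all parents of its members. The number $q$ is algebraic over the parameters of the links inside $S$, and so is a suitable non-zero row vector $v$ with $vA[S](q)=0$. The links inside $B$ have parameters independent of these. So $\Phi[B]$ is finite at $q$ and $\Phi_{mm}(q)\ne0$, as is seen by setting their numerators to zero.

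The network equations give $A[S]\Phi_{Sm}=H_{SB}\Phi_{Bm}$. The number $vH_{SB}(q)\Phi_{Bm}(q)$ is non-zero, because it depends non-trivially on the numerator of a link $m\to k$ with $v_k\neq0$. Thus some $\Phi_{km}$ has a pole at $q$, while $\Phi_{mm}$ has none.

On the other hand, $\Phi=\sum_p\psi_p'\,t_pt_p^*$, where the $t_p$ are the columns of $A'^{-1}$. A pole of $\Phi_{km}$ at $q$ requires an index $p$ such that $\psi_p'$ has a pole at $q$ and $(t_p)_m\ne0$. By (G2), $\partial_p\Phi_{mm}=-\psi_p'(t_p)_m(t_p)_m^*$ then has a pole at $q$. This is impossible, since $\Phi_{mm}$ is finite there.

\emph{Step 3: $J$ does not vanish at $(H(q),H(1/q),D(q))$.}
The polynomial $P=\det(I-X)[S]$ is irreducible. Indeed, it has degree at most one in each variable, so two factors would involve disjoint sets of variables. Keeping only the variables of one loop turns $P$ into $1$ minus their product, which is irreducible. So the variables of each loop lie in a single factor. Two loops through a common node lie in the same factor, since the product of their monomials does not occur in a determinant. Strong connectivity now places all variables in one factor.

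Let $\tilde J$ be obtained from $J$ by substituting $Y_{kj}=z^{-2\tau}X_{kj}$ for each pure link $cz^\tau$. It is a polynomial in $z^{\pm1}$ and $N$ further variables. We claim that $P$ does not divide $\tilde J$.

By Step 2, $P$ involves a variable absent from $\det(I-X)[\ch(m)]$, for each $m$. We can therefore fix $X$ with $P(X)=0$ at which all these minors are non-zero. Suppose that $P$ divides $\tilde J$. Set $z=1$ and set the dispersive entries of $Y$ to zero. We obtain a matrix $Y$, supported on the pure links, with $J(X,Y,\Lambda)=0$ for all $\Lambda$. For an invertible diagonal matrix $t$ we have
\[
\K(X,t^{-1}Yt,t\Lambda)=t\,\K(X,Y,\Lambda),
\]
so $J(X,t^{-1}Yt,\Lambda)=0$ for all $\Lambda$. The pure links form an acyclic graph, so $t^{-1}Yt$ can be made to tend to zero. Hence $J(X,0,I)=0$.

However, at $(X,0,I)$, a variation $(\xi,\eta,\lambda)$ of $(X,Y,\Lambda)$ changes row $m$ of $\K$ by
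\[
-\sum_{k\in\ch(m)}\eta_{km}(I-X)_{k\cdot}+\lambda_m(I-X)_{m\cdot}-\xi_{m\cdot}\,.
\]
Suppose that the entries used in $J$ vanish. Those in the columns $\ch(m)$ force $\eta_{\cdot m}=0$, by the choice of $X$. Column $m$ then gives $\lambda_m=0$, and the columns of the parents of $m$ give $\xi_{m\cdot}=0$. So $J(X,0,I)\neq0$. This contradiction proves the claim.

The set $P=\tilde J=0$ is thus defined over $\Q$ and has dimension at most $N-1$. By Lemma~\ref{count}(i), it does not contain the point given by $q,H(q),H(1/q),D(q)$. Since $P$ vanishes at that point, $\tilde J$ does not.

\emph{Step 4.}
Take $l$ with $R_l(q)=0$. By Step 3 and (\ref{imm}), $(\partial_lD)(q)=0$. So $\partial_l$ kills the levels of $\G$, and $U_l$ has zero diagonal. Since $R_l$ has rank one, Lemma~\ref{rigid}(i) gives $R_l=0$, which is absurd.
\end{proof}

\section{Reconstruction of the topology}\label{sec:top}

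Let $A_0$ be obtained from $A$ by deleting the dispersive links. Let $\Delta_j$ be the set of nodes $k$ such that $j\to k$ is dispersive. For two LDGs with the same spectrum put $M:=A'A^{-1}$. Then (\ref{K}) gives
\begin{equation}\label{M}
M^{-1}=D^{-1}M^*D' .
\end{equation}
The next proposition confines any ambiguity to the pure links. It makes no assumption on loops.

\begin{prop}\label{sep}
Let $\G,\G'$ be normalized, with the same spectrum and with $Z(\G')\subseteq Z(\G)$. Whenever $M_{lk}\ne0$, we have $k\in\Delta_j$ if and only if $l\in\Delta_j'$. Consequently
\begin{equation}\label{K0}
A_0'=MA_0,\qquad K_0:=A_0^*DA_0=A_0'^*D'A_0' .
\end{equation}
\end{prop}
\begin{proof}
Let $H_{kj}=z^\tau f/g$ be dispersive. The functions $\delta_\pm=z^\tau(z\mp1)/g^2$ belong to $V_{kj}$. For either sign, let $\partial$ move only this link, with $\partial A=\delta_\pm b_kb_j^T$. Then
\[
\partial K=y\,b_j^T+b_j\,y^*,\qquad y=\delta_\pm d_ka_k^* ,
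\]
and this matrix vanishes at $z=\pm1$, with the same sign.

The derivation kills $Z(\G')$. By Lemma~\ref{count}(ii) for $\G'$, both $\partial D'$ and $\partial H'$ vanish at that point. A variation of a level or of a pure link cannot vanish there unless it is zero. So $\partial$ kills the levels and the pure links of $\G'$. Lemma~\ref{rigid}(ii) now shows that $\partial A'$ is supported in column $j$, in the rows $\Delta_j'$. Therefore
\[
\partial K=y'b_j^T+b_jy'^*,\qquad y'\in\mathcal S:=\mathrm{span}_{\C(z)}\{a_l'^*:l\in\Delta_j'\}.
\]
Comparing the two expressions gives $y-y'=\varphi_\pm b_j$, with $\varphi_\pm^*=-\varphi_\pm$.

Since $A'[\Delta_j']$ is invertible and $j\notin\Delta'_j$, the vector $b_j$ is not in $\mathcal S$. So there is a unique $\gamma\in\C(z)$ with $d_ka_k^*-\gamma b_j\in\mathcal S$, and $\varphi_\pm=\gamma\delta_\pm$ for both signs. If $\gamma\neq0$, then $(z-1)/(z+1)=\varphi_+/\varphi_-$ is invariant under $*$. But this function changes sign under $*$. Hence $\gamma=0$.

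We have shown that the rows $a_k$ with $k\in\Delta_j$ lie in the span of the rows $a'_l$ with $l\in\Delta_j'$. In particular $|\Delta_j|\le|\Delta_j'|$. By Lemma~\ref{count}(iii) the sums over $j$ agree, so the two spans are equal for every $j$. Together with (\ref{M}), this proves the first assertion.

It follows that multiplying by $M$ and then deleting the entries in $\Delta'_j$ is the same as deleting the entries in $\Delta_j$ and then multiplying by $M$. Applied to column $j$ of $A$, this gives $A_0'=MA_0$. The second identity follows from (\ref{M}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Normalize both LDGs. By Lemma~\ref{noise}, Proposition~\ref{sep} applies. Order the nodes so that $A_0$ is unit lower triangular.

Then $A_0(1)$ is the triangular factor of $K_0(1)=A_0'(1)^TD'(1)A_0'(1)$. This factor is a rational function over $\Q$ of $K_0(1)$, regular at positive definite matrices. So $A_0(1)$ and $M(1)$ are rational functions of the pure gains of $\G'$ and of the $d'_l(1)$. These numbers are algebraically independent, so an entry that vanishes for $\G'$ vanishes identically in them.

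When all these gains are zero we get $M(1)=I$. Hence
\begin{equation}\label{diag}
M_{kk}\neq0\quad\text{for all }k,
\end{equation}
and Proposition~\ref{sep} gives $\Delta_j=\Delta_j'$ for all $j$.

When exactly one gain is non-zero, the triangular factor has a non-zero entry joining the two ends of that link. So every pair joined by a pure link in $\G'$ is joined by a pure link in $\G$. The numbers of pure links agree by Lemma~\ref{count}(iii), and the assertion follows.
\end{proof}

The self-kin networks of \cite{MS} can be added to (a), whatever their loops. If $\G$ is generic and self-kin, then $K$ is supported on its topology. Every link of a generic $\G'$ gives a non-zero entry of $K$, and $|E'|=|E|$. So the two topologies agree.

\section{Reconstruction of orientations and dynamics}\label{sec:ori}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Keep the setting of the last proof, and put $T:=A_0^{-1}$. Thus $T_{km}\ne0$ exactly when $m=k$ or there is a path of pure links from $m$ to $k$. If $M$ is diagonal, then $M=I$ because $A$ and $A'$ have unit diagonals, and the LDGs coincide. Otherwise, by (\ref{diag}), some row $l$ of $M$ has support
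\[
i=k_1<k_2<\dots<k_r=k,\qquad r\geq2 .
\]
We will find a reversible link leaving $i$. Let $\mu$ be column $l$ of $M^{-1}$, so that $\mu_m=d'_lM_{lm}^*/d_m$.

\emph{Step 1: a formula for variations.}
Let $w$ be a row with $w_j\in V'_{lj}$ for all $j$. Let $w^0$ be $w$ with its dispersive entries deleted, and put $\rho:=w^0T$. Choose $\partial$, killing $Z(\G')$, for which the matrix in (\ref{L}) is $U'=b_lw$. Define $U$ and $U_0$ by (\ref{L}) for $(A,D)$ and $(A_0,D)$. Differentiating $A=M^{-1}A'$ and $A_0=M^{-1}A_0'$ gives
\[
U=\mu w+\Theta A,\qquad U_0=\mu w^0+\Theta A_0
\]
with the same matrix $\Theta$. Comparing the two expressions for $\partial K$ and using (\ref{M}) gives $D\Theta+\Theta^*D=0$.

The matrix $U_0T=\mu\rho+\Theta$ is lower triangular, with diagonal entries $\frac12\partial d_m/d_m$. This determines $\Theta$ on and above the diagonal, and the last relation determines it below. Substituting into the expression for $U$, we obtain
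\begin{align}
\partial a_m&=\mu_m\Big(w-\sum_{h\ge m}\rho_ha_h\Big)+\frac{d'_l}{d_m}\,\rho_m^*\sum_{h<m}M_{lh}a_h,\label{var}\\
\partial d_m/d_m&=\mu_m\rho_m+(\mu_m\rho_m)^* .\label{vard}
\end{align}
Formula (\ref{var}) also holds with $w^0$ and the rows of $A_0$ in place of $w$ and the rows of $A$. We call this its pure version.

\emph{Step 2: varying a level.}
Take $w=a'_l$, which moves only $\sigma_l'$. Then $\rho$ is row $l$ of $M$, and (\ref{var}) becomes
\begin{equation}\label{vara}
\partial a_m=2\mu_m\sum_{h<m}M_{lh}a_h .
\end{equation}
By (G3) and (\ref{vard}), each $\kappa_m:=d_l'M_{lm}M_{lm}^*/d_m$ is constant.

Let $h<m$ be consecutive elements of the support. Entry $h$ of the pure version of (\ref{vara}) is $2\mu_mM_{lh}\neq0$. So $h\to m$ is a pure link and $\mu_mM_{lh}$ is a monomial. Its product with its adjoint is $\kappa_m\kappa_hd_h/d_m$, so $d_h/d_m$ is constant.

Moreover, $M_{lk}=(A_0')_{lk}$ by triangularity, and this is a monomial. Since $\kappa_k$ is constant, so is $d_l'/d_k$, and hence so is $d'_l/d_i$.

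\emph{Step 3: the candidate link.}
Let $m$ be the smallest index greater than $i$ with $T_{km}\neq0$. By Step 2, $m\leq k_2$. We will also use the choice
\begin{equation}\label{wb}
w=w^0=M_{lk}b_k^T,\qquad\rho_h=M_{lk}T_{kh},
\end{equation}
which is allowed because $M_{lk}\in V'_{lk}$.

If $m=k_2$, use (\ref{vara}). If $m<k_2$, then $\mu_m=0$ and we use (\ref{wb}). In both cases $\partial a_m=\varphi a_i$ for a non-zero function $\varphi$, and the same holds in the pure version. Entry $i$ shows that $i\to m$ is a pure link and that $\varphi$ is a constant multiple of $H_{mi}$.

In the first case, $d_i/d_m$ is constant by Step 2. In the second case, $\varphi=(d'_l/d_m)M_{lk}^*T_{km}^*M_{li}$, so Step 2 shows that $T_{km}T_{km}^*(d_i/d_m)^2$ is constant. By (G2), $T_{km}T_{km}^*$ is finite and non-zero at the noise points. Hence $d_i/d_m$ has no zeros or poles in $\C^\times$. Being invariant under $*$, it is constant in this case too.

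For $j\ne i,m$, entry $j$ of $\partial a_m=\varphi a_i$ gives $H_{mi}H_{ij}\in V_{mj}$. Applying derivations that move only $H_{ij}$, we get
\begin{equation}\label{inc}
H_{mi}V_{ij}\subseteq V_{mj}.
\end{equation}

\emph{Step 4: equality holds in (\ref{inc}).}
With the choice (\ref{wb}), formula (\ref{var}) for row $i$ reads
\begin{equation}\label{vari}
\partial a_i=\mu_iM_{lk}\Big(b_k^T-\sum_{h\geq i}T_{kh}a_h\Big),\qquad\mu_iM_{lk}\neq0 .
\end{equation}
Let $j\neq i$ be a parent of $m$.

Suppose that $j\to m$ is pure. Then $j<m$ and $T_{kj}\ne0$, so $j<i$ by the choice of $m$. The functions $T_{kh}$ with $h\geq i$ do not involve the gain of $j\to m$. This gain thus occurs in entry $j$ of the bracket, in the pure version, with a non-zero coefficient. So that entry is non-zero, and $\dim V_{ij}\geq1=\dim V_{mj}$.

Suppose that $j\to m$ is dispersive. Let $\tilde\partial$ move only this link of $\G$. It kills $K_0$ and $Z(\G')$. By Lemma~\ref{count}(ii) at $q=1$, applied to $(A_0',D')$, it kills $A_0'$ and $D'$. Hence it kills $M$ and $\mu$. Entry $j$ of (\ref{vari}) lies in $V_{ij}$, and applying $\tilde\partial$ to it gives $\mu_iM_{lk}T_{km}\,\tilde\partial H_{mj}\in V_{ij}$. Since $\tilde\partial H_{mj}$ is an arbitrary element of $V_{mj}$, again $\dim V_{ij}\geq\dim V_{mj}$.

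Thus $H_{mi}V_{ij}=V_{mj}$ for all $j\neq i,m$. In particular, $i$ and $m$ have the same parents apart from $i$. By (G1), equality of these spaces forces both denominators to be $1$, and then the extreme powers of $z$ agree. The link $i\to m$ is therefore reversible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Apply (\ref{rot}). The result is an LDG with the same spectrum and noise points. Each pair of links from a common parent undergoes an invertible linear map, tap by tap, so the number of parameters is unchanged.

The new gain is $c'=c/(\kappa+c^2)$. With $\kappa'=d_i'/d_m'$ we have $\kappa+c^2=(1/\kappa'+c'^2)^{-1}$. It follows that the old link parameters and levels are rational functions of the new ones. The new ones are therefore algebraically independent over the noise points, and the new LDG is generic.
\end{proof}

\section{Reconstruction rules}\label{sec:alg}

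Genericity cannot be tested numerically, so we give two rules that do not require such a test. The \emph{size} $s(\G)$ is $n+\frac12|Z(\G)|$ plus the number of link parameters. It counts the levels, the distinct numbers $q+1/q$ with $q\in Z(\G)$, and the link parameters.

\begin{theo}\label{size}
Let $\G$ be as in Theorem~\ref{main}, and suppose that the distinct numbers $q+1/q$, $q\in Z(\G)$, are algebraically independent over $\Q$. Then $\G$ has the smallest size among all LDGs, generic or not, with its spectrum. Every such LDG of smallest size has the topology of $\G$, and equals $\G$ if $\G$ has no reversible link.
\end{theo}
The extra hypothesis is vacuous for white noise. It also holds for almost all ARMA noises of any given orders.
\begin{proof}
After rescaling, the $s(\G)$ parameters of $\G$ are algebraically independent over $\Q$. A derivation that kills the coefficients of $K$ kills $H$ and $D$, by Lemma~\ref{count}(ii) at infinitely many points. Hence it kills all these parameters. So the coefficients of $K$ generate a field of transcendence degree $s(\G)$.

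For any $\G'$ with the same spectrum, this field is contained in the one generated by its $s(\G')$ parameters. Thus $s(\G')\geq s(\G)$. In case of equality these parameters are algebraically independent, so $\G'$ is generic and Theorem~\ref{main} applies.
\end{proof}

When every link has a pole, no search over models is needed and the noise is unrestricted.

\begin{prop}\label{poles}
Let $\G$ be generic, and suppose that every link has a pole in $\C^\times$. The following procedure returns its directed graph.
\begin{itemize}
\item[{\tt 1.}] For each pole $\beta\in\C^\times$ of $K$, list the entries of $K$ that have a pole at $\beta$.
\item[{\tt 2.}] If the list is $F\times\{j\}$ with $|F|\geq2$, record the set $F$ and mark $j$ in it.
\item[{\tt 3.}] In each recorded set, draw a link from every marked node to the unmarked node.
\end{itemize}
\end{prop}
\begin{proof}
Rescaling does not change the lists, so assume that $\G$ is normalized. Let $F_k$ consist of $k$ and its parents. By (\ref{K}) and genericity, a pole of $H_{kj}$ gives the list $F_k\times\{j\}$, and its reciprocal gives $\{j\}\times F_k$. A noise point gives a union of sets $F_k\times F_k$, with no cancellation because the levels are independent. Only lists of the first kind are recorded. The sets $F_k$ are distinct, since there are no loops of length two. Hence the marked nodes of $F_k$ are exactly the parents of $k$.
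\end{proof}

\section{Robustness of the reconstruction}\label{sec:rob}

Measurement noise and estimation errors replace $\Phi$ by a nearby function $\hat\Phi$. Fix a bound on the shifts $|\tau|$ and on the degrees of the links and noise spectra. Call the LDGs within this bound \emph{admissible}. Distances are taken in the supremum norm on the unit circle.

\begin{cor}
Let $\G$ be admissible and as in Theorem~\ref{size}. There is an $\varepsilon>0$ with the following property. If $\|\hat\Phi-\Phi\|\leq\delta<\varepsilon$, then every admissible LDG of smallest size among those whose spectrum is within $\delta$ of $\hat\Phi$ has the topology of $\G$.
\end{cor}
\begin{proof}
We may rescale so that $\G$ is normalized. Put $s=s(\G)$. Represent each admissible spectrum by its values at finitely many points of the unit circle with rational coordinates. Degrees are bounded, so with enough points these values determine the spectrum, and a derivation that kills them kills the spectrum. By the proof of Theorem~\ref{size}, the vector $v$ representing $\Phi$ has transcendence degree $s$.

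Admissible LDGs of size at most $s$ and with a wrong topology give a semialgebraic set $\Sigma$, defined over $\Q$, of dimension at most $s$. By Theorem~\ref{size}, $v\notin\Sigma$. The frontier $\overline\Sigma\setminus\Sigma$ of a non-empty semialgebraic set has smaller dimension than the set \cite[Section~2.8]{BCR}. Being defined over $\Q$, it cannot contain $v$ either.

So the spectra of these LDGs stay at a distance at least $2\varepsilon$ from $\Phi$, for some $\varepsilon>0$. The selected LDG has size at most $s$, because $\G$ is a candidate. Its spectrum is within $2\delta$ of $\Phi$, so it has the correct topology.
\end{proof}

\section{Conclusions}

The spurious links in the support of the Wiener filter do not reflect a loss of information. For every noise and almost all link coefficients, the spectrum determines the topology whenever each loop contains a dispersive link. Within this class, reversible links are the only obstruction to recovering the whole network.

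Some questions remain open. Networks with a loop of pure links can be ambiguous, and we have not classified them. For white noise, Proposition~\ref{sep} confines their ambiguity to the pure links, where the problem includes the equivalence of static cyclic Gaussian models \cite{Ame,Gha}. As in \cite{MS}, loops of length two are excluded, and genericity also excludes models in which several links share parameters. Finally, we give no efficient implementation of the smallest-size rule and no explicit value for the margin $\varepsilon$.

\end{document}
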